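\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\tom}{{\widetilde\omega}}
\newcommand{\sD}{\mathtt{s}_D}
\newcommand{\smD}{\varphi_D^{\mathrm{sm}}}
\newcommand{\pair}[2]{(#1\mid #2)}
\newcommand{\iinner}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title[A short proof of an injectivity theorem for lc pairs]
{A short proof of an injectivity theorem for log-canonical pairs with multiplier ideal sheaves}
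\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 14B05 (secondary)}

\begin{abstract}
A short proof is given of the main theorem of Chan and Choi on injectivity for log-canonical pairs on compact K\"ahler manifolds with multiplier ideal sheaves. Beyond Enoki's classical argument, it consists of one cut-off identity, used twice, and the Cauchy--Schwarz inequality. It needs no residue computation, no twisted Bochner--Kodaira formula and no description of the poles of harmonic forms. It also applies to a class of metrics whose singularities need not be analytic. For metrics with neat analytic singularities, a variant of its last step extends the theorem to arbitrary effective divisors.
\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar's injectivity theorem \cite{Kol} concerns semi-ample line bundles on projective manifolds. Enoki \cite{Eno} extended it to semi-positive line bundles on compact K\"ahler manifolds by showing that multiplication by a section preserves harmonic forms. His method was adapted to singular metrics by Takegoshi \cite{Tak}, Fujino \cite{Fuj12} and Matsumura \cite{Mat18}. For a log-canonical (lc) pair $(X,D)$ it meets an obstacle: the natural metric on $D$ is not locally integrable, so integration by parts leaves a boundary term along $D$. This article gives a short way to show that this term vanishes.

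\subsection{Fujino's conjecture and the theorem of Chan and Choi}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, $D$ is an effective divisor with canonical section $\sD$, and $\phi_D:=\log|\sD|^2$. Moreover, $(F,e^{-\vphi_F})$ and $(M,e^{-\vphi_M})$ are holomorphic line bundles with possibly singular metrics, and $s\in H^0(X,M)$ is a non-zero section. It is always assumed that
\begin{equation}\label{eq:hyp}
\ddbar\vphi_F\ge0,\qquad -C\omega\le\ddbar\vphi_M\le C\,\ddbar\vphi_F,\qquad \sup_X|s|^2e^{-\vphi_M}<\infty
\end{equation}
for some $C>0$. With $\I(\cdot)$ denoting multiplier ideal sheaves, let
\[
\iota_0\colon H^q\bigl(X,K_X\otimes D\otimes F\otimes\I(\vphi_F+\phi_D)\bigr)\longrightarrow H^q\bigl(X,K_X\otimes D\otimes F\otimes\I(\vphi_F)\bigr)
\]
be the natural map, and let $\mu_0$ be $\iota_0$ followed by
\begin{equation}\label{eq:mult}
H^q\bigl(X,K_X\otimes D\otimes F\otimes\I(\vphi_F)\bigr)\xrightarrow{\otimes s}H^q\bigl(X,K_X\otimes D\otimes F\otimes M\otimes\I(\vphi_F+\vphi_M)\bigr).
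\end{equation}

Fujino \cite[Conj.~2.21]{Fuj17} conjectured that \eqref{eq:mult} is injective when $D$ is reduced with simple normal crossings (snc), $\vphi_F$ is smooth, $(M,\vphi_M)=(F^{\otimes m},m\vphi_F)$, and $s^{-1}(0)$ contains no lc centre of $(X,D)$. Matsumura settled the purely log-terminal (plt) case. His key result \cite[Thm.~1.6]{Mat19} is the equality $\ker\mu_0=\ker\iota_0$ for smooth semi-positive metrics, which Chan and Choi extended as follows.

\begin{thm}[{\cite[Thm.~1.2.1]{CC22}}]\label{thm:CC}
Assume \eqref{eq:hyp}, and let $D$ be reduced and snc. Suppose that $\vphi_F$ and $\vphi_M$ have neat analytic singularities, that their polar sets $P_F$ and $P_M$ are divisors containing no lc centre of $(X,D)$, and that $P_F\cup P_M\cup D$ is snc. Then $\ker\mu_0=\ker\iota_0$ for all $q\ge0$.
\end{thm}

In \cite[\S2.2]{CC22} (see also \cite{CC23}), these assumptions on the singularities mean that every point has coordinates in which
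\begin{equation}\label{eq:snc}
\sD=z_1\cdots z_\sigma,\qquad \vphi_\bullet\equiv\sum_{k>\sigma}b_{\bullet,k}\log|z_k|^2 \mod\mathcal C^\infty\qquad(\bullet=F,M;\ b_{\bullet,k}\ge0).
\end{equation}

Fujino's conjecture has since been proved in two ways. Cao and P\u aun \cite{CP} use a Hodge decomposition of currents for conic metrics. Chan, Choi and Matsumura \cite{CCM23} use residue formulas and harmonic theory on the lc centres. Singular metrics are covered by the latter method in \cite{CCM24}, where they are handled with the techniques of \cite{CC22}, as they are in the recent work \cite{Cha}.

\subsection{The main result and strategy of proof}

The proof given here uses only one consequence of \eqref{eq:snc}, which is taken as the hypothesis.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}. Suppose that $\vphi_F$ and $\vphi_M$ are smooth outside a proper analytic subset of $X$ and that
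\begin{equation}\label{eq:half}
\I\bigl(\vphi+\tfrac12\phi_D\bigr)=\I(\vphi)\qquad\text{for }\vphi=\vphi_F\text{ and }\vphi=\vphi_F+\vphi_M .
\end{equation}
Then $\ker\mu_0=\ker\iota_0$ for all $q\ge0$.
\end{thm}

This contains Theorem \ref{thm:CC}. Indeed, $\I(\sum b_j\log|z_j|^2)$ is generated by $\prod z_j^{\lfloor b_j\rfloor}$, and, under \eqref{eq:snc}, adding $\frac12\phi_D$ only raises some of the coefficients $b_j$ from $0$ to $\frac12$.

The strategy is as follows. A class in $\ker\mu_0$ orthogonal to $\ker\iota_0$ is represented by a form $u$ which is harmonic for a complete K\"ahler metric $\tom$ on a Zariski open set. Its Hodge dual $a:=*_\tom u$ is holomorphic on $X$. The inner product with $u$ is the integral against $\bar a\,e^{-\vphi_F}$, which involves no K\"ahler metric. One may therefore return to the \emph{smooth} metric $\omega$ before making any estimate near $D$. Let $r$ be the length of $\sD$ in a smooth metric. The boundary term along $D$ is then the $\omega$-inner product, over the shell $\{\eps\le r\le2\eps\}$, of a $\dbar$-primitive $v$ with $sg$, where
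\[
g:=*_\omega\bigl(\partial\log r\wedge *_\tom u\bigr).
\]
The same boundary formula, applied to $g$ itself, shows that the squared norm of $g$ on the shell is $o(\eps)$. That of $v$ is $O(1/\eps)$, so the boundary term tends to $0$.

Several ingredients are due to others. Section \ref{sec:prelim} is standard material from \cite{Eno,Tak,DPS,Fuj12,Mat18}, reproved for completeness. The orthogonality to $\ker\iota_0$ is exploited by an idea of Takegoshi \cite[Prop.~3.8]{Tak}, as in \cite[Prop.~3.13]{Mat19} and \cite[\S3.1]{CC22}. Playing a decaying norm against a diverging one is the scheme of \cite{Mat19}, and cutting off near $D$ is that of \cite{CC22}. Harmonic forms with values in $F$, rather than in $D\otimes F$, appear in \cite{CCM23}.

The simplification comes from two changes.
\begin{itemize}
\item The two Hodge operators in $g$ belong to different metrics. The corresponding form in \cite{CC22} has $*_\tom$ in both places and inherits the poles of $\tom$. Here $g$ and $\dbar g$ are controlled pointwise by the holomorphic form $a$, so the analysis of poles in \cite[\S3.3]{CC22} is not needed.
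\item The boundary term is estimated with the integrable weight $1/r$, rather than evaluated at the critical weight $1/r^2$. This removes the residue computations used in \cite{CC22,CCM23,CCM24} and the \v Cech decomposition of $v$ in \cite[Lemma~3.2.1]{CC22}. Nothing is restricted to $D$, and the crossings of $D$ play no role.
\end{itemize}
The singular adjoints, the twisted Bochner--Kodaira formula and the refined hard Lefschetz theorem of \cite[\S\S2.4--2.5]{CC22} are not used either, and no injectivity theorem is quoted.

\subsection{Consequences for Fujino's conjecture}

The two applications in \cite[Cor.~1.3.3 and Thm.~1.3.5]{CC22} follow by essentially the same diagram chase as there. The general case of the conjecture is not reproved here.

\begin{cor}
In the situation of \eqref{eq:hyp} and \eqref{eq:snc}, with $D$ snc, suppose that $s^{-1}(0)$ contains no lc centre of $(X,D)$. If $(X,D)$ is plt or $n=2$, then \eqref{eq:mult} is injective for all $q$.
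\end{cor}

\begin{proof}
For $L=F$ or $F\otimes M$, with its potential $\vphi_L$, let $\mathcal Q_L$ be the restriction to $D$ of the invertible sheaf $K_X\otimes D\otimes L\otimes\I(\vphi_L)$. It suffices to show that $\otimes s$ is injective on $H^q(D,\mathcal Q_F)$. The kernel of \eqref{eq:mult} then lies in the image of $\iota_0$, and is zero by Theorem \ref{thm:main}.

Put $\mathcal R_L:=\bigoplus_jK_{D_j}\otimes L|_{D_j}\otimes\I(\vphi_L|_{D_j})$, where the $D_j$ are the components of $D$. Theorem \ref{thm:main} for the pairs $(D_j,0)$ shows that $\otimes s$ is injective on $H^q(D,\mathcal R_F)$. In the plt case $\mathcal Q_L=\mathcal R_L$. If $n=2$, then $\mathcal R_L\subset\mathcal Q_L$ with quotient supported at the nodes of $D$. These lie outside $s^{-1}(0)\cup P_F\cup P_M$, so $\otimes s$ is an isomorphism of the quotients, and the four lemma applies.
\end{proof}

\subsection{Restrictions on $D$ and on the singularities}

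Theorem \ref{thm:main} does not require the singularities to be analytic, a restriction discussed in \cite[\S1.4]{CC22}. When they are neat analytic, that is, locally $c\log\sum|f_j|^2$ modulo $\mathcal C^\infty$ with $c\ge0$ and $f_j$ holomorphic, condition \eqref{eq:half} can be dropped instead.

\begin{thm}\label{thm:anyD}
Assume \eqref{eq:hyp}. If $\vphi_F$ and $\vphi_M$ have neat analytic singularities, then $\ker\mu_0=\ker\iota_0$ for every effective divisor $D$ and all $q\ge0$.
\end{thm}

In particular, Theorem \ref{thm:CC} remains true if its snc condition is imposed only on the polar sets, without the normal form \eqref{eq:snc}.

\subsection{Organisation of the article}

Section \ref{sec:prelim} derives the necessary $L^2$ theory from textbook results. Theorem \ref{thm:main}, and with it the theorem of Chan and Choi, is proved in Section \ref{sec:proof}. Section \ref{sec:anyD} is needed only for the extension in Theorem \ref{thm:anyD}.

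\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix a proper analytic subset $Z\supset\operatorname{supp}D$ such that $\vphi_F$ and $\vphi_M$ are smooth on $X^\circ:=X\setminus Z$. Unless stated otherwise, forms are differentiated and integrated on $X^\circ$. The bundles $F$ and $F\otimes M$ always carry the potentials $\vphi_F$ and $\vphi_F+\vphi_M$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the parameters $\eps$ and $\nu$ below.

For an $(n,q)$-form $\xi$ and an $(n-q,0)$-form $b$ with values in a line bundle $(L,e^{-\vphi})$, put
\[
\pair{\xi}{b}:=\int\xi\wedge\bar b\;e^{-\vphi}.
\]
If $\gamma$ is a K\"ahler metric and $*_\gamma$ is its $\mathbb C$-linear Hodge operator, the $L^2$ inner product of $(n,q)$-forms is $\iinner{\xi}{\zeta}_\gamma=\pair{\xi}{*_\gamma\zeta}$. Recall that $*_\gamma$ is an isometry, that $*_\gamma*_\gamma=(-1)^k$ on $k$-forms, and that $*_\gamma b$ is a constant multiple of $b\wedge\gamma^{n-p}$ for a $(p,0)$-form $b$. If $\gamma\ge\omega$, simultaneous diagonalisation gives
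\begin{equation}\label{eq:compare}
\|\xi\|_\gamma\le\|\xi\|_\omega\ \text{ for $(n,q)$-forms},\qquad \|b\|_\omega\le\|b\|_\gamma\ \text{ for $(p,0)$-forms}.
\end{equation}
Pointwise norms $|\cdot|$ and products $\langle\cdot,\cdot\rangle$ of bundle-valued forms include the factor $e^{-\vphi}$. Without a subscript they refer to $\omega$, and functions are integrated against $dV_\omega$.

\subsection{Basic setup}\label{sec:setup}

Choose a smooth potential $\smD$ on $D$ such that $r:=|\sD|e^{-\smD/2}\le1$, and put $\psi:=\log r$. Locally $2\partial\psi=d\sD/\sD-\partial\smD$, so
\begin{equation}\label{eq:psi}
|\partial\psi|\lesssim 1/r\qquad\text{and}\qquad|\dbar\partial\psi|\lesssim1\qquad\text{on }X^\circ .
\end{equation}

The complete metric is the usual one \cite[\S3]{Fuj12}. Take a quasi-psh function $\psi_Z\le-e$ on $X$ which is smooth on $X^\circ$ and tends to $-\infty$ along $Z$ \cite[Prop.~1.4]{Dem82}. (If $Z$ is a divisor, the logarithm of the length of its canonical section will do.) Put $\tau:=\log\log|\psi_Z|$. For a large constant $k$,
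\[
\tom:=k\omega+\ddbar\frac1{\log|\psi_Z|}\ \ge\ k\omega+\frac{\ddbar\psi_Z}{|\psi_Z|\log^2|\psi_Z|}+i\partial\tau\wedge\dbar\tau\ \ge\ \omega+i\partial\tau\wedge\dbar\tau .
\]
Since $\tau$ is an exhaustion function, $\tom$ is a complete K\"ahler metric on $X^\circ$. It has a bounded potential near every point of $X$. Composing $\tau/\nu$ with a fixed cut-off function gives $\chi_\nu\in\mathcal C_c^\infty(X^\circ,[0,1])$ such that $|d\chi_\nu|_\tom\lesssim1/\nu$, and $\chi_\nu=1$ on any given compact set for large $\nu$.

\subsection{$L^2$ Dolbeault isomorphism}

Let $\vphi$ be a quasi-psh potential, smooth on $X^\circ$, on a line bundle $L$ over $X$, and let $\gamma$ be $\omega$ or $\tom$. Denote by $\cL^q_{\vphi,\gamma}$ the space of $L$-valued $(n,q)$-forms $\xi$ on $X^\circ$ such that $\xi$ and the distribution $\dbar\xi$ are $L^2$ with respect to $\vphi$ and $\gamma$.

\begin{lemma}[cf.~\cite{Fuj12,Mat18}]\label{lem:dolbeault}
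The complex $(\cL^\bullet_{\vphi,\gamma},\dbar)$ computes $H^\bullet(X,K_X\otimes L\otimes\I(\vphi))$, compatibly with the inclusion $\cL^\bullet_{\vphi,\omega}\subset\cL^\bullet_{\vphi,\tom}$ and with multiplication by holomorphic sections of bounded length. The image of $\dbar$ is closed in $L^2$.
\end{lemma}

\begin{proof}
Imposing the $L^2$ conditions locally on $X$ defines a complex of sheaves, which are fine because $\gamma\ge\omega$. Its kernel in degree $0$ is $K_X\otimes L\otimes\I(\vphi)$, since $L^2$ holomorphic functions extend across $Z$.

For exactness in degree $q\ge1$, recall the $L^2$ existence theorem \cite[Ch.~VIII, Thm.~6.1]{Dem}. On a manifold admitting a complete K\"ahler metric, if $\gamma$ is any K\"ahler metric and $\vphi'$ is a smooth potential with $\ddbar\vphi'\ge\gamma$, then every $\dbar$-closed $L^2$ form of type $(n,q)$ has an $L^2$ primitive. For a small ball $B\subset X$, the manifold $B\setminus Z$ is complete K\"ahler, and on it $\gamma=\ddbar\Psi$ with $\Psi$ bounded. The theorem applies to $\vphi'=\vphi+k\Psi$ for large $k$, and $\vphi'$ has the same $L^2$ forms as $\vphi$.

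The complex of sheaves is thus a fine resolution, and the maps in the statement are morphisms of resolutions. Finally, $\I(\vphi)$ is coherent by Nadel's theorem, so the cohomology is finite-dimensional. The closed operator $\dbar$ therefore has image of finite codimension in $\ker\dbar$, and this image is closed by the open mapping theorem.
\end{proof}

Call $u\in\cL^q_{\vphi,\tom}$ \emph{harmonic} if $\dbar u=0$ and $u\perp\dbar\cL^{q-1}_{\vphi,\tom}$. By the lemma, every class has a unique harmonic representative. It is annihilated by the formal adjoint $\vartheta$ of $\dbar$, hence is smooth on $X^\circ$ by ellipticity.

\subsection{The Bochner--Kodaira formula and Enoki's argument}

For a smooth $L$-valued $(n,q)$-form $\zeta$ with compact support in $X^\circ$, the Bochner--Kodaira formula \cite[Ch.~VII]{Dem} reads
\begin{equation}\label{eq:BK}
\|\dbar\zeta\|_\tom^2+\|\vartheta\zeta\|_\tom^2=\|\dbar{*_\tom\zeta}\|_\tom^2+\int Q_\vphi(\zeta)\,dV_\tom .
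\end{equation}
Here $Q_\vphi(\zeta):=\langle\ddbar\vphi\wedge\Lambda_\tom\zeta,\zeta\rangle_\tom$ depends linearly on the form $\ddbar\vphi$, and is non-negative when this form is.

\begin{prop}[cf.~\cite{Eno,Tak,Fuj12}]\label{prop:enoki}
Let $u\in\cL^q_{\vphi_F,\tom}$ be harmonic. Then $a:=*_\tom u$ extends to a holomorphic $F$-valued $(n-q)$-form on $X$ with coefficients in $\I(\vphi_F)$, and $su\in\cL^q_{\vphi_F+\vphi_M,\tom}$ is harmonic.
\end{prop}

\begin{proof}
For $\zeta=\chi_\nu u$, the left-hand side of \eqref{eq:BK} is $O(\nu^{-2})$, and both integrands on the right are non-negative. Hence $\dbar a=0$ and $Q_{\vphi_F}(u)=0$ on $X^\circ$. By \eqref{eq:compare}, $\|a\|_\omega\le\|u\|_\tom<\infty$, which gives the first claim.

By \eqref{eq:hyp}, $su$ is $L^2$ and $Q_{\vphi_F+\vphi_M}(su)\le(1+C)|s|^2Q_{\vphi_F}(u)=0$. So \eqref{eq:BK} for $\zeta=\chi_\nu su$ gives $\|\vartheta(\chi_\nu su)\|_\tom\le\|\dbar\chi_\nu\wedge sa\|_\tom\to0$. Therefore
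\[
\iinner{\dbar\xi}{su}_\tom=\lim_{\nu\to\infty}\iinner{\xi}{\vartheta(\chi_\nu su)}_\tom=0\qquad\text{for all }\xi\in\cL^{q-1}_{\vphi_F+\vphi_M,\tom}.
\]
As $\dbar(su)=0$, the form $su$ is harmonic.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The case $q=0$ is clear because $s\ne0$, so let $1\le q\le n$. Since $\I(\vphi_F+\phi_D)=\sD\cdot\I(\vphi_F)$, the domain of $\iota_0$ and $\mu_0$ can be identified with $H^q(X,K_X\otimes F\otimes\I(\vphi_F))$. The two maps then become multiplication by $\sD$ and by $\sD s$. Give this space the inner product of harmonic representatives. As $\ker\iota_0\subset\ker\mu_0$, it suffices to show that every class
\[
\alpha\in\ker\mu_0\cap(\ker\iota_0)^\perp
\]
is zero. Hypothesis \eqref{eq:half} is used only in Step IV.

\step{Step I: Removing the complete metric.}
Let $u$ be the harmonic representative of $\alpha$ and put $a:=*_\tom u$. By Lemma \ref{lem:dolbeault}, $\alpha$ also has a representative $w\in\cL^q_{\vphi_F,\omega}$, and $w-u\in\dbar\cL^{q-1}_{\vphi_F,\tom}$. The pairings with $a$ and $sa$ are the $\tom$-inner products with $u$ and $su$, which are both harmonic by Proposition \ref{prop:enoki}. In view of \eqref{eq:compare}, this gives:
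\begin{enumerate}
\item[(a)] $\pair{\dbar\xi}{a}=0$ for $\xi\in\cL^{q-1}_{\vphi_F,\omega}$, and $\pair{\dbar\xi}{sa}=0$ for $\xi\in\cL^{q-1}_{\vphi_F+\vphi_M,\omega}$;
\item[(b)] $\pair{\beta}{a}=0$ whenever $\beta\in\cL^q_{\vphi_F,\omega}$ represents a class in $\ker\iota_0$;
\item[(c)] $\pair{sw}{sa}=\|su\|_\tom^2$.
\end{enumerate}
It remains to prove that $\pair{sw}{sa}=0$. From now on, only the metric $\omega$ is used.

\step{Step II: The cut-off identity.}
Fix a smooth non-decreasing function $\theta\colon\mathbb R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[\log2,\infty)$. Put $\theta_\eps:=\theta(\psi-\log\eps)$ and $\theta'_\eps:=\theta'(\psi-\log\eps)$. Then $\theta_\eps=0$ on $\{r\le\eps\}$ and $\theta_\eps=1$ on $\{r\ge2\eps\}$. Also $\dbar\theta_\eps=\theta'_\eps\,\dbar\psi$, where $0\le\theta'_\eps\lesssim1$ and $\theta'_\eps$ is supported in $\{\eps\le r\le2\eps\}$. Define the $F$-valued $(n,q-1)$-form
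\[
g:=*_\omega(\partial\psi\wedge a)=\text{const}\cdot\partial\psi\wedge a\wedge\omega^{q-1}.
\]

Let $(L,t)$ be $(F,1)$ or $(F\otimes M,s)$. Let $v$ be an $L$-valued $(n,q-1)$-form such that $rv$ and $\dbar v$ are $L^2$. Then $\theta_\eps v$ and $\dbar(\theta_\eps v)$ are $L^2$, so $\pair{\dbar(\theta_\eps v)}{ta}=0$ by (a). Since
\[
\dbar\psi\wedge v\wedge\overline{ta}=(-1)^{n+q-1}\,v\wedge\overline{\partial\psi\wedge ta}=v\wedge\overline{*_\omega(tg)},
\]
the Leibniz rule yields
\begin{equation}\label{eq:key}
\pair{\theta_\eps\dbar v}{ta}=-\int\theta'_\eps\,\langle v,tg\rangle .
\end{equation}

\step{Step III: The identity applied to $g$.}
As $a$ is holomorphic and $\omega$ is closed, \eqref{eq:psi} gives
\[
r|g|\lesssim|a|\qquad\text{and}\qquad|\dbar g|\lesssim|a| .
\]
Thus $\dbar g\in\cL^q_{\vphi_F,\omega}$, and $\sD\dbar g=\dbar(\sD g)$ with $\sD g\in\cL^{q-1}_{\vphi_F+\smD,\omega}$. In other words, $\dbar g$ represents a class in $\ker\iota_0$, so $\pair{\dbar g}{a}=0$ by (b). Taking $v=g$ and $t=1$ in \eqref{eq:key} now gives
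\begin{equation}\label{eq:energy}
\int\theta'_\eps|g|^2=-\pair{\theta_\eps\dbar g}{a}=\pair{(1-\theta_\eps)\dbar g}{a}\lesssim\int_{\{r\le2\eps\}}|a|^2 .
\end{equation}

\step{Step IV: The identity applied to a primitive of $sw$.}
The coefficients of $a$ lie in $\I(\vphi_F)=\I(\vphi_F+\frac12\phi_D)$, so $\int|a|^2/r<\infty$. By \eqref{eq:energy},
\[
\int\theta'_\eps|g|^2\lesssim\eps\int_{\{r\le2\eps\}}\frac{|a|^2}{r}=o(\eps)\qquad\text{as }\eps\to0^+ .
\]
By \eqref{eq:half} again, the target of $\mu_0$ can be computed, through Lemma \ref{lem:dolbeault}, with the potential $\vphi_F+\vphi_M+\frac12(\phi_D+\smD)$ on $D\otimes F\otimes M$. For this potential, the squared length of $\sD v$ is $r|v|^2$. Hence $\mu_0(\alpha)=0$ means that $sw=\dbar v$ for an $F\otimes M$-valued form $v$ with $\int r|v|^2<\infty$. In particular,
\[
\int\theta'_\eps|v|^2\lesssim\frac1\eps\int r|v|^2=O(1/\eps).
\]
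Since $|s|$ is bounded, \eqref{eq:key} with $t=s$ and the Cauchy--Schwarz inequality give
\[
\bigl|\pair{\theta_\eps sw}{sa}\bigr|^2\lesssim\int\theta'_\eps|v|^2\cdot\int\theta'_\eps|g|^2=O(1/\eps)\cdot o(\eps)\longrightarrow0 .
\]
By dominated convergence, $\pair{sw}{sa}=0$. Then $su=0$ by (c), so $u=0$ and $\alpha=0$. \qed

\subsection{Proof of Theorem \ref{thm:anyD}}\label{sec:anyD}

After passing to a log resolution, Steps I--III are kept. Step IV is replaced by an angular averaging, a classical device for principal values (cf.~\cite{HL}).

\step{Reduction to monomial singularities.}
By Hironaka's theorem, there is a composition $\pi\colon X'\to X$ of blow-ups with smooth centres such that the pull-backs of $\phi_D$, $\vphi_F$ and $\vphi_M$ are, in common local coordinates, all of the form $\sum b_j\log|z_j|^2$ modulo $\mathcal C^\infty$. The manifold $X'$ is K\"ahler, and \eqref{eq:hyp} is preserved. For $\vphi=\vphi_F$ or $\vphi_F+\vphi_M$, one has
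\[
\pi_*\bigl(K_{X'}\otimes\I(\pi^*\vphi)\bigr)=K_X\otimes\I(\vphi),\qquad R^j\pi_*\bigl(K_{X'}\otimes\I(\pi^*\vphi)\bigr)=0\quad(j>0).
\]
The first equality is a change of variables. The second is the local vanishing theorem. It follows from Nadel's vanishing theorem for strictly psh potentials on weakly pseudoconvex K\"ahler manifolds \cite[Thm.~5.11]{Dem12}, applied over small balls in $X$. Indeed, let $E$ be an effective exceptional divisor with $-E$ relatively ample. Adding to $\pi^*\vphi$ the pull-back of a large multiple of $|z|^2$ and a small multiple of $\log|\mathtt s_E|^2_h$, for a suitable smooth metric $h$, makes it strictly psh without changing its multiplier ideal.

The groups and maps in the theorem are therefore unchanged by $\pi$, and one may assume that $X=X'$. Put $\vphi:=\vphi_F+\vphi_M$. Locally, in multi-index notation, $\sD=z^m$, $\vphi\equiv\sum b_j\log|z_j|^2$ and $\I(\vphi)=(z^{\lfloor b\rfloor})$. Let $\alpha$, $a$ and $g$ be as in Section \ref{sec:proof}.

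\step{Smoothness of $sg$.}
Integrating \eqref{eq:energy} against $d\eps/\eps$ over $(0,1)$ gives
\[
\int|g|^2\lesssim\int|a|^2\log\frac2r<\infty ,
\]
because locally $|a|^2\lesssim|z_1\cdots z_n|^{-2c}$ for some $c<1$. So the local form $(d\sD/\sD)\wedge sa$, which is holomorphic off $D$, is $L^2$ with respect to $\vphi$. Its coefficients thus lie in $\I(\vphi)$, as do those of $sa$. It follows that $sg$ is $z^{\lfloor b\rfloor}$ times a smooth form.

\step{Vanishing of the boundary term.}
The sheaves $K_X\otimes F\otimes\I(\vphi_F)$ and $K_X\otimes D\otimes F\otimes M\otimes\I(\vphi)$ are now line bundles, and their smooth Dolbeault resolutions are contained in the $L^2$ ones. One may thus choose $w$ and $v$ with $sw=\dbar v$ such that $v$ is locally $z^{\lfloor b\rfloor-m}$ times a smooth form. By \eqref{eq:key}, (c) and a partition of unity, it suffices to show that
\begin{equation}\label{eq:pv}
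\lim_{\eps\to0^+}\int_\Delta\theta'_\eps\,\frac{\Phi}{z^m}\prod_j|z_j|^{-2c_j}\,d\lambda=0,\qquad c_j:=b_j-\lfloor b_j\rfloor<1 .
\end{equation}
Here $\Delta$ is a polydisc centred at a point of $D$, $d\lambda$ is the Lebesgue measure, and $\Phi$ is a smooth function supported near the centre.

Write $r=|z^m|e^{\kappa}$ with $\kappa$ smooth and, say, $m_1\ge1$. The smooth change of variable $z_1\mapsto z_1e^{\kappa/m_1}$ preserves the shape of the integral, so one may assume that $r=|z^m|$. Then $\theta'_\eps$ depends only on $|z_1|,\dots,|z_n|$. Let $R_j\Phi$ be $\Phi$ minus its Taylor polynomial of degree $<m_j$ in $(z_j,\bar z_j)$ at $z_j=0$. Integration in $\arg z_j$ annihilates $z_j^{k-m_j}\bar z_j^{\,l}$ whenever $k+l<m_j$. Hence $\Phi$ may be replaced in \eqref{eq:pv} by $R_1\cdots R_n\Phi$, which is $O(|z^m|)$ by Taylor's formula with integral remainder. The integrand is then dominated by a multiple of the integrable function $\prod|z_j|^{-2c_j}$, and it tends to $0$ almost everywhere. This proves \eqref{eq:pv}. \qed

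\end{document}
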